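\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The range of the exact formula for cycle-complete Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keevash, Long, and Skokan proved that
\[
r(C_p,K_r)=(p-1)(r-1)+1
\]
for $p\geq C\log r/\log\log r$, where $C$ is a large unspecified constant, and that this fails for $p\leq(1-o(1))\log r/\log\log r$.

We prove that the formula holds for $p\geq(3+o(1))\log r/\log\log r$, and that it fails for $p\leq(5/3-o(1))\log r/\log\log r$.
\end{abstract}

\section{Introduction}

The union of $r-1$ disjoint copies of $K_{p-1}$ shows that $r(C_p,K_r)>(p-1)(r-1)$. It is an old problem to decide when
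\begin{equation}
r(C_p,K_r)=(p-1)(r-1)+1. \label{maineq}
\end{equation}
Bondy and Erd\H{o}s \cite{BoEr} proved (\ref{maineq}) for $p\geq r^2-2$. Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS} conjectured it for all $p\geq r\geq3$ other than $p=r=3$, and asked for the least $p$ for which it holds. Nikiforov \cite{Nik} reached $p\geq4r+2$, and the conjecture was recently settled in \cite{OAI}; see also \cite{Short}.

For large $r$ the true range is much wider. Keevash, Long, and Skokan \cite{KLS} proved (\ref{maineq}) for $p\geq C\log r/\log\log r$, with a large constant $C$ that they did not compute. Using random graphs of large girth, they also showed that one cannot take $C<1$.

Here we prove that, for large $r$, every $C>3$ works and no $C<5/3$ does. In particular, the threshold is not the one suggested by random graphs. We do not determine the exact constant; section 2.6 describes how it is tied to the girth problem.

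\section{Main results}

Logarithms are to base 2. For a set $X$ of vertices of a graph $G$ we put $\alpha(X)=\alpha(G[X])$, and $N[X]$ consists of $X$ and its neighbors. The length of a path is the number of its edges, and $[m,n]=\{m,\dots,n\}$, $[n]=[1,n]$. The \emph{Hall ratio} $\rho(G)$ is the maximum of $|X|/\alpha(X)$ over nonempty $X\subset V(G)$, and $\rho(X)=\rho(G[X])$. Two nodes of a rooted forest are \emph{comparable} if one descends from the other.

\begin{theorem}\label{mainth}
If $p$ is sufficiently large and $r\leq(p/\log^{60}p)^{p/3}$, then $r(C_p,K_r)=(p-1)(r-1)+1$.
\end{theorem}

\begin{theorem}\label{lowth}
If $p$ is sufficiently large and $r\geq(p\log^2p)^{3p/5}$, then $r(C_p,K_r)>(p-1)(r-1)+1$.
\end{theorem}

Taking logarithms, and using the lower bound of \cite{KLS} for bounded $p$, we get the following.

\begin{corollary}
For every $\varepsilon>0$ and all sufficiently large $r$, equality (\ref{maineq}) holds if $p\geq(3+\varepsilon)\log r/\log\log r$ and fails if $3\leq p\leq(5/3-\varepsilon)\log r/\log\log r$.
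\end{corollary}

From now on $p$ is sufficiently large, and
\[
\lambda=\lceil\log p\rceil,\qquad h=\lfloor p/2-p/\lambda\rfloor,\qquad a=\lambda^9,\qquad D=\lfloor p/\lambda^{28}\rfloor.
\]
Call a graph \emph{admissible} if it is $C_p$-free and has at most $(p/\lambda^{56})^{p/3}$ vertices.

As in \cite{KLS}, we first find dense subgraphs on almost $p$ vertices and then study the edges between them. Both steps have to be done differently to keep the constant under control. The first rests on the Localization Lemma of section 2.2, and the second on the Star Lemma of section 2.3, which is the source of the number 3. All lemmas are proved in section 2.5.

\subsection{General preliminary lemmas}

We need two known theorems. The second is from \cite{Hax}; it is stated in this form in \cite{GrHa}, Theorem 2.

\begin{theorem}[Chv\'atal and Erd\H{o}s \cite{ChEr}]\label{thCE}
In an $(\alpha(H)+1)$-connected graph $H$, every two vertices are joined by a Hamiltonian path.
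\end{theorem}

\begin{theorem}[Haxell]\label{thHax}
Let $V_1,\dots,V_t$ be disjoint sets of vertices of a graph, and suppose that no independent set meets all of them. Then there are a nonempty $S\subset[t]$ and $Y\subset\bigcup_{i\in S}V_i$ with $|Y|\leq2(|S|-1)$ such that, for each $i\in S$, every vertex of $V_i$ has a neighbor in $Y\setminus V_i$.
\end{theorem}

The next lemma combines the saws and the Chopping Lemma of \cite{Nik}.

\begin{lemma}\label{lepath}
If $H$ is $(5\alpha+1)$-connected, where $\alpha=\alpha(H)$, then every two vertices of $H$ are joined by paths of all lengths in $[4\alpha,|H|-1]$.
\end{lemma}

\begin{lemma}\label{lecut}
Let $F$ be a rooted forest whose descending paths have at most $d$ nodes. Give the nodes positive weights, each at most $w$, with sum $W$. For every $t\geq1$ one can delete nodes of total weight at most $W/t$ and split the others into subtrees of weight less than $tdw$, so that nodes of different subtrees are incomparable.
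\end{lemma}

For Theorem \ref{lowth} we use the graphs of Lubotzky, Phillips, and Sarnak \cite{LPS}, with a standard count of their closed walks. Let $\tau(x)$ be the largest number of divisors of a positive integer not exceeding $x$.

\begin{lemma}\label{leLPS}
Let $q<M$ be primes with $q\equiv1\pmod4$. There is a $(q+1)$-regular graph of order less than $M^3$ in which each vertex starts at most $48\tau(q^{2j})q^{2j}/M^3$ nonbacktracking closed walks of length $2j$, and none if $2q^j\leq M^2$.
\end{lemma}

\subsection{The Level, the Partition, and the Localization Lemmas}

\begin{definition}
A \textbf{level} of depth $d$ in $G$ is a set of vertices all of which have depth $d$ in some rooted tree contained in $G$.
\end{definition}

Levels were brought to this problem in \cite{EFRS}. The following lemma is essentially in \cite{KLS}.

\begin{lemma}\label{lehalf}
Every graph $H$ has a set $Z$ of at least $|H|/4$ vertices such that each component of $H[Z]$ is a level in $H$ of depth at most $\log|H|$. Hence $H$ has a level $X$ of depth at most $\log|H|$ with $\rho(X)\geq\rho(H)/4$.
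\end{lemma}

The proof of the Level Lemma starts from the coloring by branches used in \cite{BoSi} and \cite{Ver}. The Partition Lemma is in the spirit of the random decompositions of Linial and Saks \cite{LiSa}.

\begin{lemma}[Level Lemma]\label{lelevel}
In a $C_p$-free graph, every level $X$ of depth less than $p/2$ has a subset of size at least $|X|/7$ that induces a graph with all components of order less than $2p$.
\end{lemma}

\begin{lemma}[Partition Lemma]\label{lepart}
Let $2\leq s\leq p$ and let $G$ have order $n\leq s^h$. There are disjoint levels $X_1,\dots,X_t$ of depth at most $h$, whose union $W$ has at least $n/(25\lambda)$ vertices, such that:

\emph{(i)} every vertex of $W$ has neighbors in at most $24s$ of the sets $X_i$;

\emph{(ii)} any two vertices of $X_i$ are joined by a path of length at most $2h$ with no inner vertex in $W\cap N[X_i]$.
\end{lemma}

Cycle lengths will be adjusted by small subgraphs of the following kind. We build them from nested search trees, extending a device of \cite{KLS}.

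\begin{definition}
A \textbf{switch} is a graph of order at most $\lambda^5$ with 20 distinguished vertices, its \textbf{terminals}, having the following property. Any disjoint pairs of terminals can be joined by vertex-disjoint paths of any prescribed lengths in $[3\lambda,\lambda^3]$, with no terminal as an inner vertex.
\end{definition}

\begin{lemma}\label{leswitch}
Every graph of order less than $2p$ and Hall ratio at least $\lambda^4$ contains a switch.
\end{lemma}

\begin{lemma}[Localization Lemma]\label{leloc}
Let $2\leq s\leq p$ and let $G$ be a $C_p$-free graph of order $n\leq s^h$. If $\rho(X)\leq s$ for every set $X$ of fewer than $2p$ vertices, then $\alpha(G)\geq n/(s\lambda^7)$.
\end{lemma}

The parameter $s$ bounds both the growth rate of $G$ and its local Hall ratio. The point of the lemma is that it is paid for only once; growing balls directly would give $s^2$.

\subsection{Cores}

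\begin{definition}
A \textbf{core} of $G$ is a set $Q$ of fewer than $2p$ vertices such that $G[Q]$ is $10a$-connected and $|Q|\geq p\,\alpha(Q)/a$. It is \textbf{large} if $|Q|\geq0.9p$.
\end{definition}

\begin{lemma}\label{lecore}
Let $G$ be an admissible graph of order $n$.

\emph{(i)} Every core $Q$ satisfies $p/a\leq|Q|<p$ and $\alpha(Q)<a$. The graph $G[Q]$ is Hamiltonian, has diameter less than $2a$, and joins any two of its vertices by paths of all lengths in $[4a,|Q|-1]$.

\emph{(ii)} If $G$ has no core, then $\alpha(G)\geq\lambda n/p$.
\end{lemma}

\begin{lemma}[Star Lemma]\label{lestar}
Let $G$ be admissible, let $\mathcal Q$ be a family of disjoint cores, and let $Y\subset V(G)$. Let $B$ be a set of ordered pairs $(y,v)$ of adjacent vertices, where $y\in Y$ and $v$ lies in a member of $\mathcal Q$ not containing $y$. Suppose that no $v$ is the second entry of two pairs, and no $y$ is paired with two vertices of the same core. Then
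\[
|B|\leq D(|\mathcal Q|+|Y|).
\]
\end{lemma}

\begin{lemma}\label{lelarge}
If an admissible graph $G$ of order $n$ has no large core, then $\alpha(G)\geq1.1n/p$.
\end{lemma}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{mainth}]
A $C_p$-free graph of order $(p-1)(r-1)+1$ is admissible. So it suffices to prove that every admissible graph $G$ of order $n$ has $\alpha(G)\geq n/(p-1)$.

Call $(Q,C)$ a \emph{ring} if $Q$ is a large core and $C$ is a cycle of order less than $p$ through all vertices of $Q$. A vertex of $Q$ is \emph{plain} if both its neighbors along $C$ lie in $Q$. At most $2(|C|-|Q|)\leq0.2p$ vertices of $Q$ are not plain.

A vertex $y\notin C$ with at least $a$ plain neighbors can be \emph{inserted} into the ring. Indeed, orient $C$. Since $\alpha(Q)<a$, two of these neighbors $u,v$ have adjacent successors $u^+,v^+$. Replacing the edges $uu^+,vv^+$ by $uy,yv,u^+v^+$ gives a cycle on $V(C)\cup\{y\}$. Its order is less than $p$, because $G$ is $C_p$-free.

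Choose rings $(Q_1,C_1),\dots,(Q_t,C_t)$ with disjoint cycles, where $t\geq0$, so as to minimize
\[
\Phi=t+2|R|/p,
\]
where $R$ is the set of vertices on none of the cycles. Then no vertex of $R$ can be inserted into a ring. Also $R$ contains no large core, since a new ring would change $\Phi$ by at most $1-1.8$.

Call $v\in Q_i$ \emph{attached} if it has at least $a$ plain neighbors in some $Q_j$ with $j\neq i$. No two of the cores are joined by two disjoint edges, as Lemma \ref{lecore} would then give cycles of all lengths between $8a+2$ and $1.8p$. Hence different vertices of $Q_i$ are attached to different rings. If $Q_i$ had at least $p/2$ attached vertices, we could drop the $i$th ring and insert them all. This would change $\Phi$ by at most $-1+2(p/2-1)/p<0$. So the set $U_i$ of plain unattached vertices of $Q_i$ satisfies
\[
|U_i|\geq0.9p-0.2p-0.5p=0.2p.
\]

\textbf{Claim.} \emph{Let $S\subset[t]$ and $Y\subset R\cup U_1\cup\dots\cup U_t$. If for each $i\in S$ at least $0.1p$ vertices of $U_i$ have a neighbor in $Y\setminus U_i$, then $|Y|\geq100|S|$.}

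Indeed, each vertex of $Y\setminus U_i$ lies outside $Q_i$ and has fewer than $a$ neighbors in $U_i$. So for each $i\in S$ there is a matching of size at least $0.1p/a$ between $Y\setminus U_i$ and $U_i$. The Star Lemma, applied to the union of these matchings, gives $0.1p|S|/a\leq D(|S|+|Y|)$. The claim follows, since $p/(aD)\geq\lambda^{19}$.

By Lemma \ref{lelarge}, $R$ contains an independent set $J$ with $|J|\geq1.1|R|/p$. Let $S_0$ be the set of all $i$ such that at least $0.1p$ vertices of $U_i$ have a neighbor in $J$. By the claim, $|S_0|\leq|J|/100$. For $i\notin S_0$ the set $V_i=U_i\setminus N[J]$ has at least $0.1p$ vertices. By Theorem \ref{thHax} and the claim, some independent set meets all these sets $V_i$. Adding $J$ to it, we obtain
\[
\alpha(G)\geq t+0.99|J|\geq t+\frac{|R|}{p-1}\geq\frac{n}{p-1},
\]
since each of the $t$ cycles has at most $p-1$ vertices.
\end{proof}

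\begin{proof}[Proof of Theorem \ref{lowth}]
Set $k=p-1$, $b=\lceil20\ln p\rceil$, and $M_0=(p\log^{7/4}p)^{p/5}$. Choose primes $q\equiv1\pmod 4$ and $M$ with
\[
14pb\leq q\leq28pb,\qquad M_0\leq M\leq2M_0.
\]
Let $H$ be the graph of Lemma \ref{leLPS}, and let $m$ be its order.

For each $x\in V(H)$ independently, order the neighbors of $x$ at random and cut the first $14kb$ of them into $14k$ consecutive sets of size $b$. Call these the \emph{bundles over $x$}. We define a graph $G$ as follows. The bundles over $x$ are vertices of $G$, forming 14 disjoint \emph{big cliques} of order $k$. For each $y\in V(H)$ we add a \emph{small clique} $B_y$ on $\lfloor k/2\rfloor$ new vertices, and join all of them to every bundle containing $y$.

\textbf{Independent sets.} Fix $F\subset V(H)$ with $|F|\geq m/4$. As $H$ is regular, at least $m/7$ vertices $x$ have at least $1/8$ of their neighbors in $F$. For such an $x$, the probability that some bundle over $x$ misses $F$ is at most $14k(7/8)^b\leq1/p$. The probability that this happens for at least $m/14$ of them is at most $2^mp^{-m/14}$. There are at most $2^m$ sets $F$. So, with probability $1-o(1)$, for each of them there are at least $m/14$ vertices $x$ all of whose bundles meet $F$.

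Assume this, let $I$ be independent in $G$, and put $F=\{y:I\cap B_y\neq\varnothing\}$. If $|F|\geq m/4$, then $I$ misses at least $m$ big cliques, so $|I|\leq14m$. Otherwise $|I|<14m+m/4$. Hence
\begin{equation}
\alpha(G)<14.25m. \label{alphaG}
\end{equation}

\textbf{Cycles.} Call a nonbacktracking closed walk $y_1x_1y_2x_2\dots y_jx_jy_1$ in $H$ \emph{bad} if $2j\leq p$ and, for at least $3j-p$ indices $i$, the vertices $y_i,y_{i+1}$ lie in one bundle over $x_i$, these bundles being distinct. We claim that every $C_p$ in $G$ meets $B_{y_1}$ for some bad walk.

Assign each edge of $G$ to the big clique containing it or to the small clique meeting it. A cycle whose edges are all assigned to one clique has order at most $k$. So a $C_p$ splits, at bundles, into at least two maximal segments, each assigned to one clique. A segment has length at least 1 if its clique is big, and at least 2 if it is small.

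Consider the bipartite graph joining each bundle to its big clique by an edge of weight $1/2$, and to the small cliques adjacent to it by edges of weight 1. The segments give a closed trail of weight at most $p$ in this graph, and hence a cycle $Z$ of weight at most $p$.

Let $B_{y_1},\dots,B_{y_j}$ be the small cliques along $Z$. Between $B_{y_i}$ and $B_{y_{i+1}}$, the cycle $Z$ passes either through one bundle, or through two bundles and their big clique. In both cases the bundles lie over a single vertex $x_i$. If the first case occurs $c$ times, then $Z$ has weight $3j-c\leq p$, and $c\leq j$. As the bundles over a vertex are disjoint, we have $j\geq2$ and $x_{i-1}\neq x_i$. Thus $y_1x_1\dots y_jx_jy_1$ is bad, proving the claim.

Now we count bad walks. By Lemma \ref{leLPS} we need only consider $j\leq p/2$ with $q^j>M^2/2$, and then $c=3j-p$ lies in $[1,j]$. Fix a walk and $c$ indices. The corresponding pairs can lie in distinct bundles only if pairs over the same vertex are disjoint. Exposing their positions one at a time, we see that the probability of this event is at most $(b/(q+1-2c))^c\leq(2b/q)^c$. The divisor bound gives $\tau(q^p)=2^{O(p)}$. So the expected number of bad walks is at most
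\[
m\sum_j\frac{48\tau(q^p)q^{2j}}{M^3}\,2^j\Bigl(\frac{2b}{q}\Bigr)^{3j-p}
\leq m\,\frac{2^{O(p)}b^{p/2}q^p}{M^5}
\leq m\,\frac{2^{O(p)}(p\log^{3/2}p)^p}{M_0^5}=o(m).
\]

Fix an outcome satisfying (\ref{alphaG}) with at most $m/10$ bad walks, and delete $B_{y_1}$ for each of them. The remaining graph $G'$ is $C_p$-free, and
\[
|G'|\geq14km+0.9m\lfloor k/2\rfloor>k\,\alpha(G').
\]
If $r\geq(p\log^2p)^{3p/5}$, then $r>15m>\alpha(G')$. Adding $r-1-\alpha(G')$ disjoint copies of $K_k$, we get a $C_p$-free graph with independence number $r-1$ and more than $(p-1)(r-1)$ vertices.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lepath}}]
Let $u,v$ be the given vertices and put $v_0=u$. Any $\alpha+1$ vertices span an edge, and all degrees exceed $5\alpha$. So we can successively choose distinct vertices $v_1,\dots,v_{4\alpha}$, different from $u$ and $v$, such that each $v_{2i}v_{2i+1}v_{2i+2}$ is a triangle. They join $u$ to $w=v_{4\alpha}$ by paths of all lengths in $[2\alpha,4\alpha]$.

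By Theorem \ref{thCE}, the graph $H-\{v_0,\dots,v_{4\alpha-1}\}$ has a Hamiltonian $wv$-path. Any $2\alpha+1$ consecutive vertices of a path span a chord. So this path can be shortened repeatedly, by less than $2\alpha$ each time, until its length is less than $2\alpha$. Combining the $wv$-paths obtained with the $uw$-paths gives all the required lengths.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lecut}}]
Delete each node that, together with its descendants, has weight at least $tdw$. The sum of these subtree weights over all nodes is at most $dW$, so at most $W/(tw)$ nodes are deleted. The remaining set is closed under taking descendants, and its maximal subtrees are as required.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{leLPS}}]
There are $q+1$ integral quaternions $z_0+z_1\mathbf i+z_2\mathbf j+z_3\mathbf k$ of norm $q$ with $z_0$ odd and positive and $z_1,z_2,z_3$ even. Call a word in them reduced if no letter is followed by its conjugate. By \cite{LPS}, section 3, distinct reduced words have distinct products, and none of these products is divisible by $q$. Modulo $M$, the invertible quaternions up to scalars form the group $PGL_2(\mathbb F_M)$, of order $M^3-M$. Take its Cayley graph with respect to the $q+1$ letters.

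A nonbacktracking closed walk of length $2j$ from a given vertex is determined by a quaternion of norm $q^{2j}$ with $z_1,z_2,z_3$ divisible by $M$ and not all zero. Then $|z_0|<q^j$ and $z_0\equiv\pm q^j\pmod{M^2}$. This is impossible if $2q^j\leq M^2$; the case $j=1$ shows that the graph is simple. Otherwise there are at most $4q^j/M^2$ choices of $z_0$ and at most $3q^j/M$ choices of $z_1$. The sum $z_2^2+z_3^2$ is then fixed, which leaves at most $4\tau(q^{2j})$ choices of $(z_2,z_3)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lehalf}}]
Let $B_i$ be the ball of radius $i$ about some vertex, and take the least $i$ with $|B_{i+1}|\leq2|B_i|$. Then $i\leq\log|H|$. Put into $Z$ the vertices of $B_i$ at even distance from the center, or those at odd distance, whichever are more numerous. Delete $B_{i+1}$ and repeat. For the last assertion, apply this to a subgraph attaining $\rho(H)$.
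\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lelevel}}]
Let $F$ be a depth-first search forest of $G[X]$, so that adjacent vertices of $X$ are comparable in $F$. Call a vertex \emph{high} if its depth in $F$ is less than $p$. Call it \emph{low} if it is not high and starts no descending path on $p$ vertices, and \emph{middle} otherwise. By Lemma \ref{lecut}, at least half of the high vertices induce a graph with components of order less than $2p$, and the same holds for the low vertices. As $7=2+2+3$, it suffices to color the middle vertices properly with three colors.

We may treat separately the descendants of each middle vertex $z$ of depth $p$. Let $S$ consist of $z$ and all its ancestors and descendants in $F$. Let $T$ be a tree in which $X$ is a level of depth less than $p/2$. Let $y$ be the deepest common ancestor of $S$ in $T$, at distance $e$ from the vertices of $S$. Color red the vertices of $S$ lying below one child of $y$, and the others blue, so that both colors occur.

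A red and a blue vertex are joined in $T$ by a path of length $2e$ with no inner vertex in $X$. So they are not joined in $G[S]$ by a path of length $m=p-2e\geq1$. In other words, the colors along any path in $G[S]$ have period $m$.

All paths of $F$ from the root through $z$ share their first $p$ vertices. Hence a vertex of $S$ of depth $i$ in $F$ has color $c(i)$, where $c$ is a nonconstant sequence of period $m$. Let $\pi\geq2$ be its least period.

Let $u,v\in S$ be adjacent middle vertices of depths $i<j$. Consider the path that descends from the root to $u$, jumps to $v$, and then descends through $p$ vertices, starting with $v$. Its first $m$ colors agree with $c$, so all its colors do. Thus $c(i+1+l)=c(j+l)$ for $0\leq l<m$, and so $j\equiv i+1\pmod\pi$. Therefore depth modulo $\pi$ maps the middle vertices of $S$ homomorphically to a cycle or an edge, and three colors suffice.
\end{proof}

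\begin{proof}[\textbf{Proof of Lemma \ref{lepart}}]
Writing $d$ for distance in $G$, put
\[
f(v)=\sum_xs^{-d(v,x)}\geq1,\qquad g(v)=2^{\lfloor\log f(v)\rfloor}.
\]
The values of $f$ at adjacent vertices differ by a factor of at most $s\leq2^\lambda$. Let $U$ be the largest class of vertices with the same residue of $\log g$ modulo $\lambda+1$. Then $|U|\geq n/(\lambda+1)$, and adjacent vertices of $U$ have the same value of $g$.

For each vertex $x$, each $i\in[0,h]$, and each value $\gamma$ of $g$, select the set
\[
\{v\in U:d(v,x)=i,\ g(v)=\gamma\}
\]
with probability $s^{-i}/\gamma$, all selections being independent. Fix $v\in U$. Vertices at distance more than $h$ contribute at most $ns^{-h-1}\leq1/2$ to $f(v)$. So the probabilities of the sets containing $v$ sum to at least $1/2$, and $v$ is covered with probability more than $1/3$. The expected number of selected sets containing a neighbor of $v$ is at most
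\[
\sum_x\ \sum_{i\geq d(v,x)-1}\frac{s^{-i}}{g(v)}\leq\frac{2sf(v)}{g(v)}\leq4s.
\]
Hence, for some selection, at least $|U|/6$ vertices of $U$ are covered and have neighbors in at most $24s$ selected sets. Assign each of them to one selected set containing it. This gives disjoint levels satisfying (i).

For each of these levels fix a breadth-first search tree of $G$ from its center $x$. Color $V(G)$ red and blue at random. Keep a vertex of a level only if it is red and its parent in the tree of that level, if any, is blue. For some coloring at least a quarter of the vertices are kept; let $X_i$ be the resulting levels. The inner vertices of the tree path between two vertices of $X_i$ are blue parents, or are at least two steps closer to the center than $X_i$. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{leswitch}}]
Let $Z_0$ be the vertex set of the given graph $H$. By Lemma \ref{lehalf} there are sets $Z_0\supset Z_1\supset\dots\supset Z_{20}$ with $\rho(Z_i)\geq\rho(Z_{i-1})/4$, such that $Z_i$ is a level of depth $d_i\leq\lambda+1$ in a tree $T_i\subset H[Z_{i-1}]$. Since $\chi(H[Z_{20}])\geq\rho(Z_{20})\geq10\lambda^3$, there is a path $P$ on $10\lambda^3$ vertices in $Z_{20}$.

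Prune each $T_i$ so that its leaves are the vertices of $P$. Its other vertices lie in $Z_{i-1}\setminus Z_i$, so the trees meet only in $P$. The union of $P$ and the trees has at most $\lambda^5$ vertices; take the roots as terminals.

Cut $P$ into ten segments of order $\lambda^3$, and give each prescribed pair its own segment. To join the roots of $T_i$ and $T_j$ by a path of length $l\in[3\lambda,\lambda^3]$, go down $T_i$ to the start of the segment, follow the segment for $l-d_i-d_j$ steps, and go up $T_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{leloc}}]
Take the levels $X_i$ of the Partition Lemma and call them \emph{parts}. Shrink them by the Level Lemma, so that the components of each $G[X_i]$ have order less than $2p$. Properties (i) and (ii) persist, and the union $W$ of the parts has at least $n/(175\lambda)$ vertices. In each part choose a maximal family of disjoint switches.

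\textbf{Case 1.} \emph{The switches cover at most half of $W$.}

By Lemma \ref{leswitch}, there are independent sets $I_i\subset X_i$ of total size at least $|W|/(2\lambda^4)$. Select each part independently with probability $1/(48s)$. Keep $v\in I_i$ if $X_i$ is selected and no other selected part contains a neighbor of $v$. By (i) this has probability at least $1/(96s)$. The vertices kept are independent, so $\alpha(G)\geq|W|/(192s\lambda^4)\geq n/(s\lambda^7)$.

\textbf{Case 2.} \emph{The switches cover more than half of $W$.}

Their number $g$ is then at least $n/(350\lambda^6)$. Set $L=\lceil p/\lambda^3\rceil$. A \emph{link} is a path of length 1 or 2 whose vertices are terminals and whose ends belong to different switches. We shall select vertex-disjoint links and regard them as the edges of a multigraph on the switches. A terminal is \emph{free} while it lies on no selected link, and a link is free if all its vertices are.

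A closed trail of $m$ selected links gives cycles in $G$ of all lengths in $[(3\lambda+2)m,\lambda^3m]$, because the pairs of terminals at which it enters and leaves a switch are disjoint. Therefore
\begin{equation}
\text{no closed trail has between $L$ and $81L$ links.} \label{trail}
\end{equation}

\emph{Step 1.} In each part in turn, run a depth-first search on its switches, moving to an unvisited switch by selecting a free link. This uses at most $3g$ terminals in all. Afterwards, a free link between two switches of one part can join only comparable switches.

Suppose that the search forest of $X_i$ has a path on $L+2$ switches. Consider its $L$ inner switches, the $L-1$ links between them, and the two terminals at which the first and the last link of the path meet them. By (ii), these two terminals are joined by a path of length at most $2h$ whose inner vertices avoid those switches and links. Since $2h+(3\lambda+2)L\leq p\leq\lambda^3L$, we obtain a $C_p$, a contradiction.

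So, by Lemma \ref{lecut}, we can discard at most $g/10$ switches and split the others into \emph{groups} of fewer than $20L$ switches. Each group lies in one part, and no free link joins different groups of the same part.

\emph{Step 2.} In each group, start from the empty multigraph on its switches. As long as some free link joins two different 2-edge-connected components of this multigraph, select the link and add it. Each addition reduces the sum of the number of components and the number of 2-edge-connected components. So we select at most $2g$ links and use at most $6g$ terminals.

Call the final 2-edge-connected components \emph{pieces}; a piece may be a single switch. No free link joins two pieces of the same part. In particular, a free terminal has free neighbors in at most one piece of each part. By (i),
\begin{equation}
\text{each free terminal has free neighbors in at most $24s$ pieces.} \label{few}
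\end{equation}

\emph{Step 3.} Run a depth-first search on all the pieces, moving to an unvisited piece by selecting two disjoint free links of length 1 to it. This uses at most $4g$ terminals.

Suppose that the search forest has a path $P_1,\dots,P_{L+1}$. By Menger's theorem, in each inner piece $P_i$ the two incoming links can be joined to the two outgoing links by two edge-disjoint paths. Thus for each $j\geq2$ we have two edge-disjoint trails from $P_1$ to $P_j$. Their total number of links is 2 for $j=2$, and it grows by at least 2 and at most $40L$ when $j$ grows by 1. Take the first $j$ for which it is at least $L$, and join the ends of the trails by a path in $P_1$ and a path in $P_j$. The resulting closed trail contradicts (\ref{trail}).

Now apply Lemma \ref{lecut}, weighting each piece by its number of switches. We discard at most $g/10$ more switches and split the remaining pieces into \emph{clusters} of fewer than $200L^2$ switches. Two pieces in different clusters are incomparable, so the edges between their free terminals form a star.

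\emph{Step 4.} Let $V'$ be the set of free terminals of the remaining switches. Then $|V'|\geq20g-4g-13g=3g$. Each edge of $G[V']$ between different clusters lies in one of the stars above, and it is determined by its leaf and the piece containing its center. By (\ref{few}), there are at most $24s|V'|$ such edges. Delete the vertices lying on more than $96s$ of them; at least half of $V'$ remains.

Let $Z$ be the set of remaining vertices of a cluster. Since $|Z|<p^2$, Lemma \ref{lehalf} and the Level Lemma show that every subset of $Z$ has a $1/28$ share inducing components of order less than $2p$. Hence $\rho(Z)\leq28s$. So at least half of $Z$ is covered by at most $28s+1$ disjoint independent sets.

In each cluster independently, choose at most one of these sets, each with probability $1/(200s)$. A covered vertex is chosen, while none of its neighbors is, with probability at least $1/(400s)$. Thus $\alpha(G)\geq|V'|/(1600s)\geq n/(s\lambda^7)$.
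\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lecore}}]
(i) We have $|Q|\geq p/a$ and $\alpha(Q)<2a$, so Lemma \ref{lepath} applies to $G[Q]$. Applied to adjacent vertices, it gives cycles of all lengths in $[8a,|Q|]$. Hence $|Q|<p$, and so $\alpha(Q)<a$. The statement on paths now follows from Lemma \ref{lepath}. Finally, a shortest path is induced, so it has at most $2\alpha(Q)$ vertices.

(ii) Suppose that $\alpha(G)<\lambda n/p$. The Localization Lemma with $s=p/\lambda^8$ gives a set $X$ with $p\,\alpha(X)/\lambda^8<|X|<2p$. While some component of $G[X]$ has a separating set of fewer than $10a$ vertices, delete that set. Then delete the components of order at most $10a$. There are never more than $\alpha(X)$ components, so at most $20a\,\alpha(X)$ vertices are deleted, and at least $p\,\alpha(X)/a$ remain. The remaining components are $10a$-connected, and their independence numbers sum to at most $\alpha(X)$. So one of them is a core.
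\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lestar}}]
Suppose that $|B|>D(|\mathcal Q|+|Y|)$. In a pair $(y,v)$, call $y$ the \emph{center} and $v$ the \emph{leaf}. Choose a random subfamily of $\mathcal Q$, and keep only the pairs whose leaf lies in a chosen core and whose center does not. For some choice at least a quarter of the pairs are kept.

Set $d=D/(4a)$ and repeat the following operations while possible. If a center has fewer than $d$ leaves, delete its pairs. If fewer than $d$ leaves in the core of a leaf $v$ are equal or adjacent to $v$, delete the pairs of all these leaves. The second operation is used fewer than $a$ times in each core, since the vertices $v$ involved are independent. So we delete at most $d|Y|+da|\mathcal Q|$ pairs, and some pairs survive. Let $B$ now denote the set of these.

Regard $B$ as the edge set of a simple bipartite graph whose \emph{nodes} are the centers and the cores containing leaves. As sets of vertices, the nodes are disjoint. Fix a center $x$.

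\textbf{Claim.} \emph{If all leaves of $B'\subset B$ are within distance $h$ of $x$ in $G$, then $B'$ is incident with at least $|B'|/(9a^2)$ nodes.}

Let $\delta$ denote the distance in $G$ from $x$ to a node. Classify the edges of $B'$ by the ordered pair $(\delta(y),\delta(Q))$ of values at their ends. Cores have diameter less than $2a$, so each node is incident with at most $3a$ classes. If the claim fails, some class has more than $3a$ times as many edges as nodes. It then has a subgraph of minimum degree more than $3a$, and so a path on $3a$ nodes.

Take a subpath $P$ with exactly $a$ inner cores whose two end nodes both have the smaller value $\delta_0\leq h$ of $\delta$. Shortest paths from $x$ to the end nodes contain a path of length at most $2h$ between these nodes. Its inner vertices are at distance less than $\delta_0$ from $x$, so they avoid all nodes of $P$.

Close this path into a cycle along $P$, crossing the end nodes, if they are cores, by shortest paths. Each inner core $Q$ is entered and left at distinct leaves, so it can be crossed with any length in $[4a,|Q|-1]$. The shortest cycle obtained has length at most $2h+4a^2+6a+2\leq p$. The longest has length at least $a(p/a-1)+2a>p$. Thus $G$ contains a $C_p$, and the claim is proved.

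Set $m=d/(18a^2)$, and let $Y_i$ be the set of centers within distance $3i$ of $x$. Suppose that $3i+2\leq h$. At least $d|Y_i|$ pairs have centers in $Y_i$, and by the claim they are incident with at least $(2m-1)|Y_i|\geq m|Y_i|$ cores. Each of these cores has at least $d$ leaves within distance $3i+2$ of $x$. By the claim again, these leaves have at least $m^2|Y_i|$ centers, all in $Y_{i+1}$.

We have $p/(73\lambda^{55})\leq m\leq2^\lambda$ and $2\lfloor h/3\rfloor\geq p/3-p/\lambda$. Therefore
\[
|G|\geq m^{2\lfloor h/3\rfloor}\geq2^{-p}m^{p/3}>(p/\lambda^{56})^{p/3},
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lelarge}}]
Choose a family of disjoint cores covering as many vertices as possible and, subject to this, having the least number $t$ of members. The uncovered vertices contain no core. By Lemma \ref{lecore}, we may assume that there are fewer than $2n/\lambda$ of them. Hence
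\[
t\geq(1-2/\lambda)\frac{n}{0.9p}.
\]
Two cores joined by a matching of size $10a$ together form a core. So, by K\"onig's theorem, the edges between any two members of the family are covered by fewer than $10a$ vertices.

On the covered vertices take a maximal family of disjoint stars, each with $2D$ leaves lying in distinct cores that do not contain its center. If there are $l$ stars, the Star Lemma gives $2Dl\leq D(t+l)$, so $l\leq t$. Delete the at most $3Dt$ vertices of these stars. Each remaining vertex of a core now has neighbors in fewer than $2D$ other cores.

Every remaining edge between two cores has an end in the cover for these cores. Charge the edge to the pair consisting of its other end and the core of the covering end. Each pair is charged fewer than $10a$ times, so there are at most $20aDpt$ such edges.

All but at most $6aDt/p$ cores retain at least $p/(2a)$ vertices. Choose one remaining vertex at random from each of these cores. The expected number of edges among the chosen vertices is at most $80a^3Dt/p\leq80t/\lambda$. Deleting one end of each edge, we obtain $\alpha(G)\geq(1-O(1/\lambda))t\geq1.1n/p$.
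\end{proof}

\subsection{Concluding remarks and open problems}

Let $f(p)$ be the largest $r$ for which (\ref{maineq}) holds. We have proved that
\[
p^{(1/3-o(1))p}\leq f(p)\leq p^{(3/5+o(1))p}.
\]
We made no attempt to optimize the powers of $\log p$, or to compute how large $p$ must be. The main question remains open.

\begin{problem}
Does $\log f(p)/(p\log p)$ converge, and is its limit $1/3$?
\end{problem}

This question is tied to the girth problem. Let $H$ be a $(p-1)$-regular graph of order $m$ and girth greater than $p$, and subdivide one edge if $m$ is even. The line graph $G$ of the result is $C_p$-free and satisfies $|G|>(p-1)\alpha(G)$, since $\alpha(G)\leq\lfloor m/2\rfloor$. Hence $f(p)\leq m/2$. So replacing the exponent $1/3$ by a constant above $1/2$ would improve the exponent in the Moore bound $m\geq p^{(1/2-o(1))p}$.

We expect that $1/3$ is already hard to improve. In the graphs built for Theorem \ref{lowth}, balls grow by a factor of about $p^2$ in every three steps, which is the rate used in the Star Lemma. In the other direction, regular graphs of larger girth than those of \cite{LPS} are now known \cite{Girth}. They may lower the exponent $3/5$, but our argument would also need a count of their closed walks.

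Finally, if polylogarithmic factors are ignored, the constant 2 suffices. In a $C_p$-free graph every set of fewer than $2p$ vertices has Hall ratio at most $p$. So the Localization Lemma with $s=p$ gives
\[
r(C_p,K_r)\leq pr\lceil\log p\rceil^7
\]
whenever $p\geq(2+\varepsilon)\log r/\log\log r$ and $r>r_0(\varepsilon)$.

\end{document}
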